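\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{{\mathbb Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{All orders of finite group actions on surfaces in $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We work in the orientable category. Wang, Wang, Zhang and Zimmermann listed the pairs $(|G|,g)$ with $|G|>4(g-1)$ for which a finite group $G$ acts on $S^3$ leaving a closed surface of genus $g>1$ invariant. We remove the bound on $|G|$. The pairs form three explicit infinite families together with 64 further pairs.

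All but eight pairs are realized by unknotted embeddings, and we also decide which pairs are realized by knotted ones. Moreover, every action on a surface which extends over $S^3$ is the boundary action of an invariant handlebody in $S^3$.
\end{abstract}

\tableofcontents

\section{Introduction}

A surface in the 3-sphere can inherit symmetries from the sphere, but only some symmetries of an abstract surface arise in this way. The largest groups which do so are known. In this paper we find the orders of all of them.

Let $\Sigma_g$ be the closed orientable surface of genus $g>1$, and let $G$ be a finite group. All actions are smooth and faithful, and preserve the orientations of the surfaces and 3-manifolds involved. By geometrization \cite{DL}, a group acting on $S^3$ may be taken to be a subgroup of $SO(4)$.

An action on $\Sigma_g$ is \emph{extendable} if, for some embedding $\Sigma_g\subset S^3$, it is the restriction of an action on $S^3$. The embedding is \emph{unknotted} if both of its sides are handlebodies, and \emph{knotted} otherwise. We call a pair $(N,g)$ \emph{realizable} if some group of order $N$ has an extendable action on $\Sigma_g$.

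After first results in \cite{WWZZ1}, Wang, Wang, Zhang and Zimmermann \cite[Theorem 1.4]{WWZZ2} found all realizable pairs with $N>4(g-1)$, and deduced the maximum order in each genus. The maximum order has since been studied with orientation-reversing elements allowed \cite{WWZ}, for graphs \cite{WWZZ3}, and in $\mathbb R^3$ \cite{WWZZ4}. Extendable cyclic actions were classified in \cite{NWW} and \cite{WW}. For arbitrary groups, the list in \cite{WWZZ2} is the most complete one we know of. Its method needs $N>4(g-1)$, which forces the quotient of the surface to be a sphere with four singular points. We give the list with no restriction on $N$.

\begin{theorem}\label{orders}
A pair $(N,g)$ with $g>1$ is realizable if and only if it appears in Table~1 or has one of the following forms, with integers $p,q,r\ge1$ and $a,b,c\ge0$:
\begin{itemize}
\item[(A)] $N=pqr$ or $2pqr$, and $g=1+r\big(a(p-1)q+b(q-1)p+cpq\big)$;
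\item[(B)] $N=pq$ or $2pq$, and $g=(p-1)(q-1)+a(p-1)q+b(q-1)p$;
\item[(C)] $N=4p^2$, and $g=(p-1)^2+2ap(p-1)$.
\end{itemize}
\end{theorem}

\begin{center}
Table 1: The exceptional pairs

\smallskip
\begin{tabular}{|c|c|c|}
\hline $N$ & $g$, with $N>4(g-1)$ & $g$, with $N\le 4(g-1)$\\\hline
$12$ & $3$ & \\
$24$ & $3$ & $16$\\
$48$ & $5,7,9$ & $27$\\
$60$ & $6,11$ & $19,37_k,67,77,107$\\
$96$ & $9,17$ & \\
$120$ & $11,19,21_k$ & $37_k,67,69,77,107,125,133_k,167,227,287$\\
$192$ & $17,41$ & $57_u,105$\\
$288$ & $25$ & \\
$384$ & $49$ & \\
$576$ & $73,97$ & $169_u,313$\\
$600$ & & $361$\\
$720$ & $121$ & \\
$1152$ & $97$ & $625$\\
$1200$ & & $361,1321$\\
$1440$ & $121,241$ & \\
$2400$ & $361$ & $1321$\\
$2880$ & $241,481_k$ & \\
$3600$ & & $2041,2281,3721$\\
$7200$ & $601,1681$ & $2161_k,2281_u,4081,4321_k,$\\
 & & $4561,7441,7921_k,10921$\\\hline
\end{tabular}
\end{center}

\begin{theorem}\label{unknotted}
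A realizable pair is realized by an unknotted embedding if and only if it is not one of the eight pairs with index $k$ in Table~1.
\end{theorem}

For $N>4(g-1)$ the pairs realized by knotted embeddings are given in \cite{WWZZ2}. The next theorem covers the remaining range.

\begin{theorem}\label{knotted}
A realizable pair with $N\le4(g-1)$ is realized by a knotted embedding if and only if it is not one of the following:
\begin{itemize}
\item[(1)] $(2pq,(p-1)(q-1))$, where $p\ne q$ and $p+q$ does not divide $pq$;
\item[(2)] the three pairs with index $u$ in Table~1.
\end{itemize}
\end{theorem}

When $|G|>4(g-1)$ an invariant surface bounds a handlebody \cite[Proposition 2.5]{WWZZ2}. For smaller groups this can fail, but it can always be arranged by changing the embedding.

\begin{theorem}\label{reembed}
If $G\subset SO(4)$ acts on $(S^3,\Sigma_g)$, then there is a $G$-invariant handlebody $V\subset S^3$ such that $\partial V$ is $G$-equivariantly homeomorphic to $\Sigma_g$.
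\end{theorem}

So Theorem~\ref{orders} also lists the orders of the groups acting on $S^3$ with an invariant connected graph of genus $g$. Theorem~\ref{reembed} further gives a criterion for the genera which occur for any single group (Corollary~\ref{criterion}).

We quote \cite{WWZZ2} for the range $N>4(g-1)$ and for three examples. The new arguments use no computer. Orientation-reversing actions are not treated.

Section 2 recalls facts about orbifolds and introduces two moves on invariant surfaces. Section 3 proves Theorem~\ref{reembed} and is not needed later. Section 4 describes the finite subgroups of $SO(4)$ and our strategy. Sections 5 and 6 list the possible pairs. Section 7 gives the examples, and Section 8 derives Theorems~\ref{orders}--\ref{knotted}.

\section{Orbifolds, handlebodies and moves}

Let $G\subset SO(4)$ have order $N$. Let $Z$ be the set of points of $S^3$ with non-trivial stabilizer, and put $\Gamma=Z/G$. The components of $\Gamma$ are circles and trivalent graphs. Each edge has an index, and the type of a vertex is the triple of indices at it.

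Let $\Sigma$ be a connected invariant surface of genus $g$ whose two sides are invariant. In constructions we also allow $g=0,1$. The orbifold $F=\Sigma/G$ meets $\Gamma$ transversely in interior points of edges. If $F$ has genus $h$ and these points have indices $n_1,\dots,n_k$, we call $(h;n_1,\dots,n_k)$ the \emph{signature}, and we omit $h$ when it is $0$. The Riemann--Hurwitz formula reads
\begin{equation}\label{RH}
y:=\frac{2(g-1)}N=2h-2+\sum_{i=1}^k\Big(1-\frac1{n_i}\Big).
\end{equation}
Thus $N>4(g-1)$ means $y<1/2$. Two facts will be used constantly.

\begin{itemize}
\item Since $F$ separates, it meets an edge of $\Gamma$ an odd number of times exactly when the ends of the edge lie on different sides. It meets a circle of $\Gamma$ an even number of times.
\item The standard generators of the orbifold group of $F$ at the singular points give elements $x_1,\dots,x_k\in G$, the \emph{cone generators}. Here $x_i$ has order $n_i$ and generates the stabilizer of a point of $\Sigma$. The product $x_1\cdots x_k$ is a product of $h$ commutators. If $h=0$, the $x_i$ generate $G$ and their product is $1$.
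\end{itemize}

We take the next two statements from \cite{WWZZ2}. The first is Theorem 1.4 there, rearranged. The second is Lemma 2.4 together with the proof of Lemma 2.9.

\begin{theorem}\label{old}
The realizable pairs with $y<1/2$ are $(4g+4,g)$, $(4p^2,(p-1)^2)$ for $p\ge3$, $(6,2)$, $(18,4)$, $(24,6)$, $(30,8)$, and those in the middle column of Table~1. Exactly two of them, $(120,21)$ and $(2880,481)$, have no unknotted realization.
\end{theorem}

\begin{lemma}\label{four}
If $g>1$ and $h=0$, then $k\ge4$. If $k=4$, then $F$ bounds a handlebody orbifold which either has two arcs as its singular set, or is a regular neighborhood of an edge of $\Gamma$.
\end{lemma}

We write $U(\cdot)$ for a thin invariant regular neighborhood. A handle, tube or arc is \emph{free} if its translates under distinct group elements are disjoint. If a finite group acts on a handlebody $V$ with singular set $\Lambda$, then $V$ is obtained from $U(\Lambda)$ by attaching orbits of free 0-handles and 1-handles; see \cite{MMZ} and \cite[Section 2]{WWZZ2}.

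\begin{lemma}\label{drill}
Let $V$ and $\Lambda$ be as above. Cut $\Lambda$ at an invariant finite set of interior points of edges, and let $\Delta$ be an invariant union of pieces which miss $\partial V$. Remove from $V$ the interior of $U(\Delta)$ and, for each orbit of components of $\Delta$, one orbit of tubes from $U(\Delta)$ to $\partial V$.

One orbit of tubes may be prescribed to follow arcs of $\Lambda$ which join $\Delta$ to $\partial V$ and contain no vertex. The other tubes are free. These can be chosen so that what remains is a handlebody.
\end{lemma}

\begin{proof}
Let $U^+$ be $U(\Delta)$ together with a collar $\partial U(\Delta)\times[0,1]$. We may regard $V$ as $U^+$ with handlebodies attached along disks. Take the free tubes vertical in the collar, ending away from these disks.

Outside $U^+$, the neighborhood of a prescribed arc is a cylinder attached along one end. After sliding the feet of the 1-handles off this cylinder, we may delete it and regard the prescribed tube as vertical too.

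What remains of $U^+$ is $P\times[0,1]$, where each component of the surface $P$ has non-empty boundary. So the result consists of handlebodies glued along disks. It is connected, hence a handlebody.
\end{proof}

\begin{lemma}\label{tie}
Suppose one side of $\Sigma$ contains a free, non-separating, properly embedded disk $D$. Then $G$ has a knotted invariant surface with the same signature.
\end{lemma}

\begin{proof}
Shrink a neighborhood of $D$ to a thin 1-handle and tie a small trefoil in it, equivariantly. The other side $W$ of $\Sigma$ changes by gluing trefoil exteriors along annuli parallel to the translates of $\partial D$. As $D$ is non-separating, $\partial D$ has infinite order in $H_1(W)$. So the new fundamental group is an iterated amalgam containing the trefoil group, and is not free.
\end{proof}

The following moves are orbifold analogues of the usual perturbation of a bridge surface.

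\begin{definition}
The \emph{edge move} $+(n,n)$ takes a small sphere around a point of an edge of index $n$, and joins it to $F$ by a tube missing $\Gamma$. It adds two points of index $n$ to the signature.

Suppose $v$ is a vertex of type $(n_1,n_2,n_3)$ whose edge of index $n_1$ meets $F$. The \emph{vertex move} $n_1\to(n_2,n_3)$ takes a small sphere around $v$, and joins it by a tube along that edge to the nearest point of $F$. It replaces $n_1$ by $n_2,n_3$ in the signature. We write $+(n)$ for the vertex move $2\to(2,n)$.
\end{definition}

Moves keep $\Sigma$ connected and do not change $h$.

\begin{lemma}\label{moves}
If $\Sigma$ is unknotted, then any move can be made so that the result is unknotted. The resulting signature is also realized by a knotted invariant surface.
\end{lemma}

\begin{proof}
One side gains balls and 1-handles, and the other side remains a handlebody by Lemma~\ref{drill}. For the second statement we find a disk as in Lemma~\ref{tie}.

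After an edge move, each new ball is attached by $n\ge2$ free 1-handles, and we take a cocore of one of them.

After a vertex move, the drilled side contains $P\times[0,1]$, where $P/G$ is a disk with two singular points. Let $\beta$ be an arc separating these points and missing the attaching disks. The graph dual to the lifts of $\beta$ is finite and edge-transitive, and its vertices have degrees $n_2,n_3\ge2$. Hence each of its edges lies on a cycle, and a lift of $\beta\times[0,1]$ is non-separating.
\end{proof}

\section{Replacing one side by a handlebody}

The proof of Theorem~\ref{reembed} follows the idea of Fox's re-embedding theorem \cite{Fo}: compress the surface to spheres and then rebuild it. We use the following observation.

\begin{lemma}\label{feet}
Attach an orbit of free tubes to a closed oriented surface with a finite group action, respecting orientations. Up to an equivariant homeomorphism which is the identity near the singular points, the result depends only on the components containing the two feet of one tube.
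\end{lemma}

\begin{proof}
Each foot can be moved to any position in its component by an equivariant isotopy supported away from the singular points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reembed}]
Put $T_0=\Sigma_g$. If $T_i$ is not a union of spheres, the equivariant loop theorem \cite{MY} gives an orbit of disjoint compressing disks. If the stabilizer of a disk exchanges its sides, replace the disk by two parallel copies. Each disk is now free, or meets $Z$ transversely in one point. Compress along these disks to get $T_{i+1}$.

The sum of $2\,{\rm genus}-1$ over the non-spherical components decreases, so we reach a union of spheres $T_m$. Conversely, $T_i$ arises from $T_{i+1}$ by attaching tubes along the orbit of an arc $\alpha$, which is free or lies inside an edge of $Z$.

Each $T_i$ bounds an invariant region, so $G$ acts without inversions on the tree dual to $T_i$. Choose an invariant component of $S^3-T_m$ and call it the root. It determines an invariant root component of each $S^3-T_i$. For a component $S$ of $T_i$, let $W(S)$ be the side of $S$ away from the root. Distinct translates of $W(S)$ are disjoint, so the stabilizers of its points lie in the stabilizer $G_S$ of $S$.

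\emph{Claim.} There is a handlebody $V_S$ with a $G_S$-action, such that a neighborhood of its boundary and singular set is equivariantly homeomorphic to a neighborhood of $S\cup(Z\cap W(S))$ in $W(S)$.

For $i=m$ take the ball $V_S=W(S)$. Assume the claim for $T_{i+1}$, and let $C$ be the component of $S^3-T_{i+1}$ containing $\alpha$. Call a boundary component of $C$ outer if it separates $C$ from the root, and inner otherwise. We need only consider the component $S$ of $T_i$ containing the tube along $\alpha$.

\emph{Case 1: both ends of $\alpha$ lie on inner components.} Then $W(S)$ is a union of some regions $W(S')$ and 1-handles. Attach the same 1-handles to the corresponding $V_{S'}$.

\emph{Case 2: both ends lie on the outer component $S_0$.} If $\alpha$ is free, attach free 1-handles to $V_{S_0}$ at the same feet. Otherwise $\alpha$ is a component of the singular set of $V_{S_0}$, and we drill out its orbit. This turns each cylinder $U(\alpha)$ into a solid torus, so the result is again a handlebody.

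\emph{Case 3: $\alpha$ joins $S_0$ to an inner component $S_1$.} Put $H=G_{S_0}$ and $\Delta=Z\cap H\cdot W(S_1)$. Then $\Delta$ lies in the singular set of $V_{S_0}$. By the claim for $S_1$, the surface $H\cdot S_1$ is obtained from $\partial U(\Delta)$ and some free spheres by attaching free tubes. Hence $S$ is obtained from $S_0$, $-\partial U(\Delta)$ and free spheres by attaching orbits of tubes, all free except perhaps the orbit along $\alpha$.

Since $S$ is connected, we can attach these orbits in the following order. We begin with $\alpha$. Next come orbits which each join one new orbit of components to the connected surface built so far. The remaining orbits come last.

By Lemma~\ref{feet} the free tubes can be placed as we like, and the free spheres can be cancelled. So $S$ is equivalent to the boundary of the handlebody given by Lemma~\ref{drill} for $(V_{S_0},\Delta)$, with some further free tubes attached. Fill these with 1-handles to get $V_S$. Its singular set is $Z\cap W(S)$, and the claim is proved.

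For $S=\Sigma_g$, the handlebody $V_S$ is obtained from $U(Z\cap W(S))\subset S^3$ by attaching free handles. As $S^3-Z$ is connected, these can be embedded in it equivariantly by general position; compare \cite{Mc} for free actions.
\end{proof}

Consider a subgraph of $\Gamma$ whose ends are interior points of edges. By a \emph{group} of one of its components we mean the stabilizer of a component of the preimage of that component in $S^3$.

\begin{corollary}\label{criterion}
A signature $(h;n_1,\dots,n_k)$ with $y>0$ occurs for $G$ if and only if there is such a subgraph $\Lambda$, possibly empty, with the following properties. Its ends have indices $n_1,\dots,n_k$; its first Betti number satisfies $b_1(\Lambda)\le h$; and $G$ is generated by one group of each component of $\Lambda$ together with $h-b_1(\Lambda)$ further elements.
\end{corollary}

\begin{proof}
By Theorem~\ref{reembed} we may assume that $F$ bounds a handlebody orbifold, with singular set $\Lambda$ say. After handle slides, it is a neighborhood of $\Lambda$, of one arc from a base point to each component, and of $h-b_1(\Lambda)$ loops. Its preimage is connected exactly when the groups and elements determined by these arcs and loops generate $G$. All choices of groups and elements occur, because $S^3-Z$ is connected.
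\end{proof}

\section{Finite subgroups of $SO(4)$ and the strategy}

We recall the standard description from \cite{CS} and \cite{MS}. A pair $(\lambda,\rho)$ of unit quaternions acts on $S^3$ by $x\mapsto\lambda x\rho^{-1}$. Let $\widetilde G\subset S^3\times S^3$ be the preimage of $G$. Let $L,R$ be its projections to the factors, and $\bar L,\bar R$ their images in $SO(3)$. By Goursat's lemma, $\widetilde G$ is the fibre product of $L$ and $R$ over a common quotient $Q$, and $N=|L||R|/2|Q|$.

We write $C_n,D_n,T,O,I$ for the finite subgroups of $SO(3)$, of orders $n,2n,12,24,60$, and a star for their preimages in $S^3$. We also regard $O$ and $I$ as subgroups of $SO(4)$ fixing $\pm1$. For these two groups $\Gamma$ is a theta graph, with indices $2,3,4$ and $2,3,5$.

A non-trivial element with fixed points is called a \emph{rotation}. The element $(\lambda,\rho)$ has fixed points exactly when ${\rm Re}\,\lambda={\rm Re}\,\rho$. Its images in $\bar L$ and $\bar R$ then turn through the same angle and have the same order as the element itself. In particular point stabilizers embed in $\bar R$.

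Let $[l,m,n]^+$ be the orientation-preserving subgroup of the finite Coxeter group with linear diagram $[l,m,n]$. Its quotient orbifold is the double of a tetrahedron, and $\Gamma$ is the 1-skeleton. The vertices have types
\begin{equation}\label{vertices}
(2,l,m),\quad(2,2,l),\quad(2,2,n),\quad(2,m,n).
\end{equation}
The neighborhoods of two opposite edges have a common boundary, which meets each of the other four edges once. Its preimage is a connected unknotted surface. The three pairs of opposite edges give the signatures
\begin{equation}\label{quads}
(2,2,2,m),\quad(2,2,l,n),\quad(2,l,m,n).
\end{equation}
The groups $[4,3,2]^+=O\times\{\pm1\}$, $[4,3,3]^+$ and $[3,4,3]^+$ have orders $48,192,576$. They are the groups with $L=R=O^*$ and $Q=S_4,S_3,\Z_2$. The groups $[5,3,2]^+=I\times\{\pm1\}$ and $[5,3,3]^+=(I^*\times I^*)/\pm1$ have orders $120$ and $7200$.

Call $G$ \emph{toroidal} if $\bar L$ and $\bar R$ are both cyclic or dihedral, and \emph{polyhedral} otherwise. In the second case we conjugate in $O(4)$ so that $\bar L$ is $T$, $O$ or $I$.

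\begin{lemma}\label{groups}
Let $G$ be polyhedral.

(1) If $G$ contains a rotation of order $4$, then $\bar L=O$. Either $G$ is conjugate to $O$, or $-1\in G$ and $48\mid N$.

(2) If $G$ contains a rotation of order $5$, then $\bar L=I$. Either $G$ is conjugate to $I$, $[5,3,2]^+$ or $[5,3,3]^+$, or $\bar R$ is $C_d$ or $D_d$ with $5\mid d$ and $N=120|\bar R|$.
\end{lemma}

\begin{proof}
The statements on $\bar L$ are clear. Suppose $-1\notin G$. Then the kernel of $L\to Q$ is a normal subgroup not containing $-1$, so it is trivial. Hence $\widetilde G$ is the graph of an automorphism of $L$. An outer automorphism of $O^*$ changes the real part of every element of order $8$. One of $I^*$ does so for every element of order $5$ or $10$. So our automorphism is inner, and $G$ is conjugate to $O$ or $I$.

Suppose $-1\in G$. It lies in the kernel of $G\to\bar L$, which gives (1). In (2), $Q$ is $A_5$ or trivial. If $Q=A_5$, then $R=I^*$, the identification is inner as before, and $G$ is conjugate to $I\times\{\pm1\}$. If $Q$ is trivial, then $\widetilde G=I^*\times R$, and $\bar R$ contains an element of order $5$.
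\end{proof}

We will not try to list all allowable 2-orbifolds as in \cite{WWZZ2}, since there are now infinitely many signatures for each group. We compare values of $y$ instead.

\begin{definition}
The number $y$ is \emph{standard} for $N$ if it is a sum of terms $1$, $1-1/p$ and $1-1/q$, for some $p,q$ with $2pq\mid N$.
\end{definition}

If $y$ is standard then $(N,g)$ is in (A), and $y+1$ is standard too. A pair with $N=2pq$ is in (B) when $y=-1+a(1-1/p)+b(1-1/q)$ for some $a,b\ge1$; again $y+1$ is then standard.

We will see that toroidal groups give only (A), (B) and (C). For polyhedral groups the denominator of $y$ divides $12$ or $30$, so only finitely many values are not standard. Each of these determines the signature, and the relation among the cone generators then bounds $N$.

\section{List of pairs for toroidal groups}

\begin{proposition}\label{toroidal}
If $G$ is toroidal and $g>1$, then $(N,g)$ is in (A), (B) or (C).
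\end{proposition}

\begin{proof}
After conjugation, $G$ lies in the group generated by the torus of diagonal unitary maps of $\mathbb C^2$ and by
$$\kappa(z_1,z_2)=(\bar z_1,\bar z_2),\qquad\sigma(z_1,z_2)=(z_2,z_1).$$
Let $K$ be the intersection of $G$ with the torus, so that $G/K\subset\Z_2\times\Z_2$. Let $\Z_p$ and $\Z_q$ be the subgroups of $K$ which move only $z_1$ and only $z_2$, and write $|K|=pqr$. The subgroup $\Z_p\times\Z_q$ is normal in $G$. If some element exchanges the coordinate circles, then $p=q$.

A cone generator in $K$ generates $\Z_p$ or $\Z_q$. One outside $K$ has order $2$, since its image in $\bar L$ or $\bar R$ does. Let $a,b,j$ count these three kinds. Then
$$y=2h-2+j/2+a(1-1/p)+b(1-1/q).$$
If $p=1$, the value of $a$ is irrelevant and we take it to be $2$. We do the same for $q$ and $b$.

\emph{Case 1: $G=K$.} Then $N=pqr$ and $\Gamma$ consists of circles, so $a$ and $b$ are even. If $h\ge1$ we are in (A). If $h=0$, the cone generators generate $G$. Hence $r=1$ and $a,b\ge2$, and we are in (B).

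\emph{Case 2: $|G/K|=2$.} Then $N=2pqr$ and $j$ is even. If $h\ge1$ or $j\ge4$, then $y$ is standard. Otherwise $h=0$ and $j=2$. Now $G/(\Z_p\times\Z_q)$ is generated by two involutions with product $1$, so $r=1$.

Suppose the circles are not exchanged. If $a=0$, the same argument applied to $G/\Z_q$ gives $p=1$, contrary to our convention. So $a\ge1$, likewise $b\ge1$, and we are in (B). If the circles are exchanged, then $p=q$, and $y>0$ gives $a+b\ge2$. Again we are in (B).

\emph{Case 3: $|G/K|=4$.} Then $p=q$ and $N=4p^2r$. If $h\ge1$ or $j\ge4$, then $y$ is a sum of terms $1/2$ and $1-1/p$, so it is standard. Otherwise $h=0$ and $j=3$, as $G/K$ is not cyclic. Three involutions with product $1$ generate a group of order at most $4$, so $r=1$. Thus $y=-1/2+(a+b)(1-1/p)$ with $a+b\ge1$, which is (C).
\end{proof}

\begin{remark}\label{torfour}
If $h=0$ and $k=4$, the proof leaves the following possibilities for the signature and the order.
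\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline Signature & $(p,p,q,q)$ & $(p,p,p,p)$ & $(2,2,p,p)$ & $(2,2,2,p)$ & $(2,2,p,q)$\\\hline
$N$ & $pq$ & $p$ & $2p$ or $2p^2$ & $4p^2$ & $2pq$\\\hline
\end{tabular}
\end{center}
In the last column $G$ is conjugate to $(\Z_p\times\Z_q)\rtimes\langle\kappa\rangle=[p,2,q]^+$.
\end{remark}

\section{List of pairs for polyhedral groups}

\begin{proposition}\label{polyhedral}
Let $G$ be polyhedral and $y\ge1/2$. Then $(N,g)$ is in (A), in (B), or in the last column of Table~1. If moreover $y<1$, then $y$ is standard or $(N,g)$ is in that column.
\end{proposition}

The proof occupies this section. Let $k_n$ be the number of singular points of $F$ of index $n$. The indices are orders of elements of $\bar L$, so they lie in $\{2,3,4\}$ or in $\{2,3,5\}$. Since $G$ maps onto $\bar L$, we have $12\mid N$. We write $\langle e_1,e_2,\dots\rangle$ for the set of sums of the given integers, with repetitions allowed.

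\subsection{Only the indices 2 and 3 occur}

Here $6y$ is an integer and $6y\ge3$. Either $y=1-1/6$ or $6y\in\langle3,4\rangle$. So $y$ is standard, with $(p,q)=(6,1)$ or $(2,3)$.

\subsection{The index 4 occurs}\label{index4}

Put
$$t=12y=24(h-1)+6k_2+8k_3+9k_4\ge6.$$
The values of $12(1-1/p)$ for $p=2,3,4,6,12$ are $6,8,9,10,11$.

\medskip\noindent\textbf{The group $O$.} Here $t=g-1$. An even $t$ lies in $\langle6,8\rangle$ or $\langle6,10\rangle$, so $y$ is standard.

If $t$ is odd, then $k_4$ is odd, and the theta graph shows that $k_2$ and $k_3$ are odd too. Hence $t\in-1+\langle12,16,18\rangle$. So $t\ge33$, or $t$ is one of $11,15,17,23,27,29,31$. The odd numbers $t\ge33$, as well as $17,27,29$, lie in $\langle8,9,12\rangle$. Also $11,23\in\langle11,12\rangle$. The value $t=31$ is in (B) with $(p,q)=(3,4)$. This leaves $(N,g)=(24,16)$.

\medskip\noindent\textbf{The case $48\mid N$.} If $t\not\equiv1\pmod6$, then $t\in\langle6,e\rangle$ for some $e\in\{8,9,10,11\}$. Moreover $19=9+10$ and $25=2\cdot8+9$. So $y$ is standard unless $t=7$ or $13$. These values force $h=0$, with signature $(2,3,3,4)$ and $(2,2,3,3,4)$ respectively. The group $\bar R$ has an element of order $4$, so it is cyclic, dihedral or $O$.

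If $\bar R$ is cyclic, then so are all point stabilizers. Hence $\Gamma$ consists of circles, which contradicts $k_4=1$.

Suppose $\bar R=D_d$. The number of cone generators mapping outside $C_d$ is even and positive, and they are involutions. So $t=13$ and there are exactly two of them. The images of the others generate a normal subgroup of $D_d$ with quotient of order $2$. Thus $d=12$ and $N=1152/|Q|$, where $Q$ is $1$, $\Z_2$ or $S_3$.

If $Q=1$, then $G$ maps onto $\Z_2^3$. This is impossible, as only three cone generators have even order and their images have product $1$. If $Q=S_3$, the cone generator of order $4$ maps to a transposition through $L$, and into a normal cyclic subgroup through $R$. This is also impossible. So $(N,g)=(576,313)$.

Suppose $\bar R=O$. Then $Q=1,\Z_2,S_3,S_4$ and $N=1152,576,192,48$. For $t=13$ we get $g=625,313,105,27$. For $t=7$ only two cone generators have even order, so $G$ does not map onto $\Z_2\times\Z_2$. This excludes $N=1152$ and $N=48$. We are left with $[3,4,3]^+$, $g=169$ and $[4,3,3]^+$, $g=57$.

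\subsection{The index 5 occurs}\label{index5}

Put
\begin{equation}\label{u}
u=30y=60(h-1)+15k_2+20k_3+24k_5\ge15.
\end{equation}
The values of $30(1-1/p)$ are as follows.
\begin{center}
\begin{tabular}{|c|ccccccc|}
\hline $p$ & 2&3&5&6&10&15&30\\\hline
$30(1-1/p)$ & 15&20&24&25&27&28&29\\\hline
\end{tabular}
\end{center}
We say that $u$ is standard when $y$ is, and go through Lemma~\ref{groups}(2).

\medskip\noindent\textbf{The group $I$.} Here $u=g-1$, and $k_2,k_3,k_5$ have the same parity. So $u$ lies in $-60+\langle30,40,48\rangle$ or in $-1+\langle30,40,48\rangle$. Each of these sets is a union of fifteen progressions of difference $30$, obtained by using $40$ at most twice and $48$ at most four times.

In the even set, the first terms which are at least $15$ are
$$30,18,36,84,132;\qquad40,28,76,124,172;\qquad20,68,116,164,212.$$
The number $28$ is standard. The others lie in $\langle20,24,30\rangle$, except for $18,36,76$. Since $48,96,136\in\langle20,24,30\rangle$, only $u=18,36,66,76,106$ remain.

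In the odd set, the first terms which are at least $15$ are
$$29,47,95,143,191;\qquad39,87,135,183,231;\qquad79,127,175,223,271.$$
The number $29$ is standard. So are $47,127\in\langle20,27\rangle$, $95,135,175\in\langle15,20\rangle$, $39,87,183,231\in\langle15,24\rangle$ and $79,223,271\in\langle24,25,30\rangle$. Finally $143,191\in19+\langle24,25\rangle$ are in (B) with $(p,q)=(5,6)$. Hence the exceptions are $g=19,37,67,77,107$.

\medskip\noindent\textbf{The group $I\times\{\pm1\}$.} Here $g=2u+1$. The rotations outside $I$ are involutions, so $h=0$ implies $k_2\ge2$. Therefore $u\in-30+\langle15,20,24\rangle$. This is a union of fifteen progressions of difference $15$. Their first terms which are at least $15$ are
$$15,24,18,42,66;\qquad20,29,38,62,86;\qquad25,34,58,82,106.$$
Each of $15,24,42,20,29,86,25,58$ lies in $\langle15,e\rangle$ for an entry $e$ of the table above, so these eight progressions are standard. The other seven are treated below. In each row, the standard terms shown cover all later terms which are not listed as remaining.
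\begin{center}
\begin{tabular}{|c|l|l|}
\hline First term & Standard terms & Remaining terms\\\hline
18 & $48\in\langle15,24\rangle$ & $18,33$\\
66 & $81\in\langle15,27\rangle$ & $66$\\
38 & $68=20+2\cdot24$, $173=2\cdot24+5\cdot25$ & $38,53,83,113,143$\\
62 & $77=20+27+30$, $92=20+3\cdot24$ & $62$\\
34 & $49=24+25$, $64=2\cdot20+24$ & $34$\\
82 & $82=25+27+30$, $97=3\cdot24+25$ & \\
106 & $106=25+3\cdot27$, $121=4\cdot24+25$ & \\\hline
\end{tabular}
\end{center}
The remaining terms give the ten genera listed for $N=120$.

\medskip\noindent\textbf{The other groups.} Now $600\mid N$. If $k_3>0$, then $\bar R$ has an element of order $3$ and $1800\mid N$. If $k_3=0$, then $3\mid u$. The following numbers represent all residues modulo $30$:
\begin{gather*}
15,\ 20,\ 24,\ 25,\ 27,\ 28,\ 29,\ 30,\\
15+20,\ 15+24,\ 2\cdot20,\ 15+27,\ 15+28,\ 15+29,\ 20+27,\\
2\cdot24,\ 24+25,\ 24+27,\ 25+27,\ 24+29,\ 2\cdot28,\\
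15+2\cdot24,\ 2\cdot20+24,\ 2\cdot20+27,\ 20+2\cdot24,\ 15+2\cdot28,\\
20+2\cdot28,\ 20+3\cdot24,\ 4\cdot24,\ 25+4\cdot24.
\end{gather*}
They are standard when $1800\mid N$. Those divisible by $3$ use only $p,q\in\{2,5,10\}$, so they are standard when $600\mid N$. The values not covered are
$$16,17,18,19,21,22,23,26,31,32,33,34,36,37,38,41,46,61,62,66,91.$$
By (\ref{u}) we have $k_5\equiv-u\pmod5$ and $k_3\equiv-u\pmod3$. It follows that (\ref{u}) has a solution for only eleven of these values. In each case the solution is unique and has $h=0$.
\begin{center}
Table 2

\smallskip
\begin{tabular}{|c|l||c|l||c|l|}
\hline $u$ & Signature & $u$ & Signature & $u$ & Signature\\\hline
18 & $(2,2,5,5)$ & 33 & $(2,2,2,5,5)$ & 62 & $(2,2,3,5,5,5)$\\
19 & $(2,3,3,5)$ & 34 & $(2,2,3,3,5)$ & 66 & $(2,2,5,5,5,5)$\\
23 & $(2,3,5,5)$ & 36 & $(5,5,5,5)$ & 91 & $(2,3,3,5,5,5,5)$\\
32 & $(3,5,5,5)$ & 38 & $(2,2,3,5,5)$ & & \\\hline
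\end{tabular}
\end{center}

Suppose $\bar R=C_d$. Then $\Gamma$ consists of circles, so every $k_n$ is even and $u=18,36$ or $66$. As the cone generators generate $G$, we have $d=10,5,10$ respectively. The pairs are $(1200,361)$, $(600,361)$ and $(1200,1321)$.

Suppose $\bar R=D_d$. Since $k_2\le3$, exactly two cone generators map outside $C_d$. As in Section~\ref{index4}, $d$ is the least common multiple of the orders of the others, and $N=240d$. So $u=18,66$ give $(1200,361)$ and $(1200,1321)$, and $u=33$ gives $(2400,1321)$. The values $u=34,38,62$ give $N=3600$ and $g=2041,2281,3721$.

Suppose $G=[5,3,3]^+$. The edges which meet $F$ an odd number of times are those joining vertices on different sides. By (\ref{vertices}) and (\ref{quads}), their indices form one of the lists
\begin{gather*}
\emptyset,\quad(2,3,5),\quad(2,2,5),\quad(2,2,3),\quad(2,3,3),\\
(2,2,2,3),\quad(2,2,3,5),\quad(2,3,3,5).
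\end{gather*}
The signature is such a list with pairs of equal indices added. This excludes $u=23,32,33$. The other eight values give the eight genera $g=120u+1$ listed for $N=7200$.

We used (B) only for $t=31$ and $u=143,191$, where $y>1$. This proves Proposition~\ref{polyhedral}.\qed

\section{Examples}

\begin{example}\label{families}
Given $p,q,r$, let $K$ be generated by $\Z_p\times\Z_q$ and the diagonal map with entries $e^{2\pi i/pr},e^{2\pi i/qr}$. Put $G=K\rtimes\langle\kappa\rangle$, so that $|K|=pqr$ and $|G|=2pqr$. The points $v=(0,1)$ and $w=(1,0)$ have stabilizers $D_p$ and $D_q$.

(A) Start with the Clifford torus, which is unknotted and has $y=0$. If $p>1$, the two edges of index $2$ at $v$ meet $F$ in different points. If $q>1$, the same holds at $w$. So the moves $+(p)$ and $+(q)$ can each be made once, using different points of $F$.

The edge moves $+(p,p)$, $+(q,q)$ and $+(2,2)$ can be made any number of times. Thus we reach every value $y=a(1-1/p)+b(1-1/q)+c$. This realizes (A) with $N=2pqr$. Restricting to $K$ gives $N=pqr$.

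(B) Let $r=1$, and let $X$ be the orbit of the shortest arc from $v$ to $w$. This is the complete bipartite graph of \cite[Example 7.1]{WWZZ2}. The surface $\partial U(X)$ is unknotted, and has genus $(p-1)(q-1)$.

The arc $(e^{\pi i/p}\sin\theta,\cos\theta)$ has index $2$ and leaves $U(X)$ near $v$. There is a similar arc at $w$. So $+(p)$ and $+(q)$ can again be made once each. Together with the edge moves they realize (B) with $N=2pq$. Restricting to $K$ gives $N=pq$.

(C) If $r=1$ and $p=q$, then $X$ is also invariant under $\langle G,\sigma\rangle$, of order $4p^2$. The stabilizer of $v$ is unchanged. For this group, the moves $+(p)$ and $+(p,p)$ increase the genus by $2p(p-1)$ and $4p(p-1)$. This realizes (C).

All these surfaces can be taken unknotted, by Lemma~\ref{moves}.
\end{example}

\begin{example}\label{sporadic}
We apply moves to unknotted surfaces of the following four kinds.

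(i) The groups $O$ and $I$ preserve a great sphere, which meets all three edges of $\Gamma$.

(ii) The groups $[l,m,n]^+$ preserve the surfaces (\ref{quads}). Each of these meets two edges at every vertex, so $+(s)$ can be made whenever there is a vertex of type $(2,2,s)$.

(iii) The symmetry of the diagram $[3,4,3]$ is a half-turn of the tetrahedron. It extends $[3,4,3]^+$ to a group $G'$ of order $1152$. It preserves the edge of index $4$, and hence the surface around this edge, which has genus $97$. For $G'$ the signature is $(2,2,2,3)$. The vertex of type $(2,3,4)$ survives, and its edge of index $2$ meets $F$.

(iv) By \cite[Theorem 6.1, Table V]{WWZZ2}, the fibred orbifolds 21C, 22C and 22D have groups of orders $576$, $2400$ and $3600$. They contain edges whose neighborhoods have unknotted boundaries, of signatures $(2,2,3,4)$, $(2,2,2,5)$ and $(2,2,3,5)$. All their vertices are dihedral. So $+(s)$ can be made for each index $s\ge3$ in the signature.

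In the table, semicolons separate alternatives. The genera follow from (\ref{RH}).
\begin{center}
\small
\begin{tabular}{|c|c|c|l|l|}
\hline $N$ & Group & Start & Moves & $g$\\\hline
24 & $O$ & $(2,3,4)$ & $+(3,3)$ & 16\\
48 & $[4,3,2]^+$ & $(2,2,3,4)$ & $+(3)$ & 27\\
60 & $I$ & $(2,3,5)$ & $3\to(2,5)$, then $+(5,5)$ & 19, 67\\
 & & & $2\to(3,5)$ and $+(5,5)$, then $+(2,2)$ & 77, 107\\
120 & $[5,3,2]^+$ & $(2,2,2,5)$ & $+(5)$ & 67\\
 & & $(2,2,3,5)$ & $+(3)$; $+(5)$; $+(5,5)$ & 69; 77; 125\\
 & & $(2,2,2,3)$ & $+(5,5)$, then $+(2,2)$ repeatedly & 107, 167, 227, 287\\
192 & $[4,3,3]^+$ & $(2,3,3,4)$ & none & 57\\
 & & $(2,2,3,4)$ & $+(3)$ & 105\\
576 & $[3,4,3]^+$ & $(2,3,3,4)$ & none & 169\\
 & 21C & $(2,2,3,4)$ & $+(3)$ & 313\\
1152 & $G'$ & $(2,2,2,3)$ & $2\to(3,4)$ & 625\\
2400 & 22C & $(2,2,2,5)$ & $+(5)$ & 1321\\
3600 & 22D & $(2,2,3,5)$ & $+(3)$; $+(5)$; $+(5,5)$ & 2041; 2281; 3721\\
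7200 & $[5,3,3]^+$ & $(2,3,3,5)$ & none; $+(5)$ and $+(5,5)$ & 2281; 10921\\
 & & $(2,2,3,5)$ & $+(3)$; $+(5)$; $+(5,5)$ & 4081; 4561; 7441\\\hline
\end{tabular}
\end{center}

The group of 22C is not toroidal, by Remark~\ref{torfour}. By Lemma~\ref{groups} it maps onto $C_{20}$ or $D_{10}$, so it has subgroups of index $2$ and $4$. Restricting its actions in genus $361$ and $1321$ gives $(1200,361)$, $(600,361)$ and $(1200,1321)$.
\end{example}

\begin{example}\label{twoarcs}
Let $G$ be $I$, $[5,3,2]^+$ or $[5,3,3]^+$. All rotations in these groups have prime order. Suppose two rotations of orders $n,n'$ generate $G$. Join general points of their axes by an arc which is otherwise free. The orbit of this arc is a connected graph, and the boundary of its neighborhood has signature $(n,n,n',n')$.

Fix $z\in I\cong A_5$ of order $5$. There are ten involutions $x$ with $\langle x,z\rangle=I$. There are also ten conjugates $x$ of $z$ with $\langle x,z\rangle=I$. A choice of the second kind gives the pair $(60,37)$. For an involution $x$, the rotations $-x$ and $z$ generate $I\times\{\pm1\}$. This gives $(120,37)$, and the move $+(5,5)$ gives $(120,133)$.

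Only five automorphisms of $A_5$ fix $z$. So in each of the two sets of ten we can choose $x,x'$ such that no automorphism takes $(x,z)$ to $(x',z)$. By Hall's argument \cite{Ha}, the elements $(x,x')$ and $(z,z)$ then generate $A_5\times A_5$.

Since $x$ and $x'$ are conjugate in $I$, both elements lift to rotations in $[5,3,3]^+$. These generate the whole group, because $-1$ is a commutator. We obtain the signatures $(2,2,5,5)$ and $(5,5,5,5)$, and then $(2,2,5,5,5,5)$ by the move $+(5,5)$. The genera are $2161$, $4321$ and $7921$.
\end{example}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{orders}]
The pairs in Theorem~\ref{old} lie in (B), (C) or Table~1. So necessity follows from that theorem and Propositions~\ref{toroidal} and~\ref{polyhedral}. Example~\ref{families} realizes (A), (B) and (C). Theorem~\ref{old} gives the middle column of Table~1, and Examples~\ref{sporadic} and~\ref{twoarcs} give the last column.
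\end{proof}

No pair of Table~1 lies in (A), (B) or (C). This is a finite check, and we need only the following part of it.

\begin{lemma}\label{disjoint}
No pair in Table~1 with $y\in\{7/12,\,3/5,\,19/30,\,6/5,\,11/5\}$ lies in (A), (B) or (C).
\end{lemma}

\begin{proof}
Among the orders concerned, only $576$ has the form $4p^2$. For it, (C) requires $g\equiv121\pmod{264}$, while our genus is $169$.

All the orders are even, and $2(1-1/p)=1+(1-2/p)$. Hence a pair of (A) or (B) with $N=pqr$ or $pq$ can be rewritten, with new parameters, in (A) or (B) with $N=2pqr$ or $2pq$. So either $y$ is standard, or $N=2pq$ and
$$y+1=a(1-1/p)+b(1-1/q),\qquad a,b\ge1.$$

Every non-zero term lies in $[1/2,1]$, which leaves few cases. The numbers $7/12$, $3/5$ and $19/30$ are not single terms. The number $6/5$ would require $1/p+1/q=4/5$. The number $11/5$ would require this equation, or $2/p+1/q=4/5$, or four reciprocals of integers $\ge2$ taking at most two values and summing to $9/5$. None of these has a solution, so $y$ is not standard.

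Solving the displayed equation in the same way gives the following values of $2pq$. They differ from the orders in Table~1.
\begin{center}
\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline $y$ & $7/12$ & $3/5$ & $19/30$ & $6/5$ & $11/5$\\\hline
$2pq$ & $48,72$ & $10,50,90$ & $60,180$ & none & $10,40,50,90,160$\\\hline
Table 1 & $192,576$ & $60,120,1200,7200$ & $7200$ & $60,600,7200$ & $120,1200,7200$\\\hline
\end{tabular}
\end{center}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unknotted}]
Theorem~\ref{old} settles $y<1/2$. For $y\ge1/2$, Examples~\ref{families} and~\ref{sporadic} and Lemma~\ref{moves} give unknotted realizations of all pairs except the six with index $k$.

These six have $u=30y\in\{18,36,66\}$. By Lemma~\ref{disjoint} and Proposition~\ref{toroidal}, any group realizing one of them is polyhedral. By Section~\ref{index5}, it is $I$, $[5,3,2]^+$ or $[5,3,3]^+$, and the signature is the one in Table~2. Suppose the surface were unknotted. Both sides of $F$ would be handlebody orbifolds with underlying space a ball, so their singular sets would be forests. Hence $F$ would meet every cycle of $\Gamma$.

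For $G=I$ the signature is $(5,5,5,5)$, and $F$ misses the cycle formed by the edges of indices $2$ and $3$.

For the other two groups $\Gamma$ is the graph of a tetrahedron. Its only edge of index $5$ is met an even number of times, and $F$ has at most two further singular points. The set of edges met an odd number of times is empty or has at least three elements. So these two points, if present, lie on one edge. Thus $F$ misses at least four of the six edges, and these contain a cycle. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{knotted}]
We first give the knotted realizations. By Lemma~\ref{moves}, one exists whenever Example~\ref{families} or~\ref{sporadic} uses at least one move, also after restricting to a subgroup. The pairs $(600,361)$ and $(1200,361)$ come from the knotted edge of 22C in \cite[Theorem 6.1]{WWZZ2}. The pairs of Example~\ref{twoarcs} are knotted by Theorem~\ref{unknotted}. In (A) and (C), the condition $y\ge1/2$ forces a move.

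Apart from (2), there remains (B) with $g=(p-1)(q-1)$. If $N=pq$, apply Lemma~\ref{tie} to the group $K$ and a disk transverse to an edge of $X$. If $N=2pq$ and $p=q$, do the same for the group $\langle K,\sigma\rangle$, with a disk near one end of the edge. If $N=2pq$ and $s=pq/(p+q)$ is an integer, then $y=1-1/s$ and $2s\mid N$, so the pair is in (A).

Conversely, consider any action realizing a pair in (1) or (2). Then $1/2\le y<1$, and $y$ is not of the form $1-1/s$ with $s$ an integer. By (\ref{RH}) and Lemma~\ref{four}, $y<1$ allows only the signatures with $h=0$ and $k=4$, and
$$(1;n),\qquad(2,2,2,2,n),\qquad(2,2,2,3,n)\ \text{ with } n\le5.$$
All the displayed ones give $y=1-1/s$. So $h=0$ and $k=4$.

In case (2), $G$ is polyhedral by Lemma~\ref{disjoint}. By Section 6 it is $[4,3,3]^+$, $[3,4,3]^+$ or $[5,3,3]^+$, and the signature is $(2,3,3,4)$ or $(2,3,3,5)$.

In case (1), we have $y=1-1/p-1/q$ with $p,q\ge3$, and the pair lies in (B). The pairs in the last column of Table~1 with $y<1$ have $y\in\{7/12,3/5,19/30\}$. So $G$ is toroidal, by Proposition~\ref{polyhedral} and Lemma~\ref{disjoint}. We go through Remark~\ref{torfour}, with its parameters written $p',q'$. Note that $(N,g)$ determines $pq$ and $p+q$.
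\begin{itemize}
\item The signature $(2,2,p',p')$ with $N=2p'$ gives $p+q=2$, and with $N=2p'^2$ it gives $p=q$.
\item In the first two columns, the cases not of this kind have $y=2/3$, $5/6$ or $14/15$, all of the form $1-1/s$.
\item The signature $(2,2,2,p')$ has $y<1/2$.
\end{itemize}
Therefore $G=[p,2,q]^+$, with signature $(2,2,p,q)$.

In both cases $S^3/G$ is the double of a tetrahedron, and the four indices do not form two equal pairs. By Lemma~\ref{four}, $F$ bounds a regular neighborhood of an edge. The other side is a regular neighborhood of the opposite edge, so the surface is unknotted.
\end{proof}

\begin{thebibliography}{WWZZ4}

\bibitem[CS]{CS} J. H. Conway, D. A. Smith, \emph{On Quaternions and Octonions}, A K Peters, 2003.

\bibitem[DL]{DL} J. Dinkelbach, B. Leeb, Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds, Geom. Topol. 13 (2009), 1129--1173.

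\bibitem[Fo]{Fo} R. H. Fox, On the imbedding of polyhedra in 3-space, Ann. of Math. 49 (1948), 462--470.

\bibitem[Ha]{Ha} P. Hall, The Eulerian functions of a group, Quart. J. Math. 7 (1936), 134--151.

\bibitem[Mc]{Mc} D. McCullough, Imbeddings of free actions on handlebodies, arXiv:math/0110078.

\bibitem[MMZ]{MMZ} D. McCullough, A. Miller, B. Zimmermann, Group actions on handlebodies, Proc. London Math. Soc. 59 (1989), 373--416.

\bibitem[MS]{MS} M. Mecchia, A. Seppi, Fibered spherical 3-orbifolds, arXiv:1307.0641.

\bibitem[MY]{MY} W. H. Meeks, S.-T. Yau, The equivariant Dehn's lemma and loop theorem, Comment. Math. Helv. 56 (1981), 225--239.

\bibitem[NWW]{NWW} Y. Ni, C. Wang, S. Wang, Extending periodic automorphisms of surfaces to 3-manifolds, arXiv:2003.11773.

\bibitem[WW]{WW} C. Wang, W. Wang, Extendable periodic automorphisms of closed surfaces over the 3-sphere, arXiv:2111.06542.

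\bibitem[WWZ]{WWZ} C. Wang, S. Wang, Y. Zhang, Maximum orders of extendable actions on surfaces, Acta Math. Sin. (Engl. Ser.) 32 (2016).

\bibitem[WWZZ1]{WWZZ1} C. Wang, S. Wang, Y. Zhang, B. Zimmermann, Extending finite group actions on surfaces over $S^3$, Topology Appl. 160 (2013), 2088--2103.

\bibitem[WWZZ2]{WWZZ2} C. Wang, S. Wang, Y. Zhang, B. Zimmermann, Embedding surfaces into $S^3$ with maximum symmetry, Groups Geom. Dyn. 9 (2015), 1001--1045; arXiv:1209.1170.

\bibitem[WWZZ3]{WWZZ3} C. Wang, S. Wang, Y. Zhang, B. Zimmermann, Graphs in the 3-sphere with maximum symmetry, arXiv:1510.00822.

\bibitem[WWZZ4]{WWZZ4} C. Wang, S. Wang, Y. Zhang, B. Zimmermann, Embedding compact surfaces into the 3-dimensional Euclidean space with maximum symmetry, arXiv:1702.03087.

\end{thebibliography}
\end{document}
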